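\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb M}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\seq}{\subseteq}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bddu}{\operatorname{bdd}^{\mathrm u}}
\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\inda}{\ind^{\!\!\textnormal{a}}}
\newcommand{\indb}{\ind^{\!\!\textnormal{b}}}
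\newcommand{\indbu}{\ind^{\!\!\textnormal{bu}}}

\title[Sharp separation and the range of full existence]{Sharp separation for isometric actions and the exact range of full existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant and Hanson proved full existence for algebraic independence in continuous logic, and Hanson extended this to bounded ultraimaginary independence over hyperimaginary bases. We settle the case of an arbitrary ultraimaginary base. Full existence holds exactly when the bounded closure of the base is not the intersection of a descending chain of larger bounded closures. Every theory with a noncompact model has a base over which it fails. Over hyperimaginaries we prove a form of full existence with two optimal bounds, one on distances and one on the length of paths witnessing independence, and we characterize the ultraimaginaries over which the second bound persists. The first bound comes from the sharp form of P. M. Neumann's Lemma for isometric actions, whose constant is $\frac12$.
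\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a complete theory, discrete or continuous, with monster model $\M$. Any closure operator $\cl$ determines a ternary relation
\[
\textstyle A\ind_C B\quad\Leftrightarrow\quad \cl(AC)\cap\cl(BC)=\cl(C).
\]
Algebraic closure yields $\inda$, and bounded closure among hyperimaginaries yields $\indb$. Bounded closure $\bddu$ among \emph{ultraimaginaries}, the classes of arbitrary invariant equivalence relations, yields the still stronger relation $\indbu$. We say that $\ind$ has \textbf{full existence over $C$} if, whatever $A$ and $B$ are, some $A'\equiv_C A$ satisfies $A'\ind_C B$.

Answering questions of Goldbring and Adler, Conant and Hanson \cite{CH} established full existence for $\inda$ in continuous logic, and deduced it for $\indb$. Hanson \cite{Han} then used indiscernible trees to prove full existence for $\indbu$, which is the strongest general result of this kind that we know of. In his theorem $A$ and $B$ may be ultraimaginary, but the base $C$ must be hyperimaginary. This leaves the following problem.

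\begin{question}\label{q:range}
Over which ultraimaginaries does $\indbu$ have full existence?
\end{question}

Both theorems also have a quantitative side. For $x\in\M$, let $\rho_C(x)$ be the infimum of those $\e>0$ for which finitely many $\e$-balls cover the orbit of $x$ over $C$. The proof in \cite{CH} uses a metric version of P. M. Neumann's Lemma to place $A'$ at distance at least $\frac13\rho_C(y)$ from each $y\in B$. As Hanson notes, his theorem does not recover this estimate. Its content is instead that the Lascar strong automorphisms over $C$ are generated by those over $A'C$ and those over $BC$. Its statement does not bound the length of the words required.

\begin{question}\label{q:bounds}
What are the best bounds, on distances and on word lengths, with which full existence holds in every theory?
\end{question}

We answer Question \ref{q:range} in Theorem \ref{thm:range}. Full existence holds over an ultraimaginary $e$ if and only if $\bddu(e)$ is not the intersection of a descending chain of strictly larger bounded closures. This is also equivalent to the extension axiom over $e$. The condition holds for bases that are not interbounded with any hyperimaginary. On the other hand, every theory with a noncompact model (in discrete logic, an infinite model) has a base for which it fails.

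Our answer to Question \ref{q:bounds} is Theorem \ref{thm:sharp}. Write $G_X$ for $\Aut(\M/X)$. Given a hyperimaginary base $C$, we find a single $A'\equiv_C A$ such that
\[
d(x,y)\geq\tfrac12\max\{\rho_C(x),\rho_C(y)\}\qquad\text{and}\qquad
G_M\seq G_B\,G_{A'}\,G_B\,G_{A'}\,G_B
\]
for all $x\in A'$, all $y\in B$, and all models $M$ over which $C$ is defined. This implies the full existence theorems of both \cite{CH} and \cite{Han}. The constant $\frac12$ is optimal. The inclusion asserts the existence of paths of length $4$ in a natural graph, and this length is optimal as well. Finally, Theorem \ref{thm:uniform} identifies the ultraimaginary bases that admit some uniform bound on path length, and shows that $4$ works for all of them.

The proofs of these bounds use minimal flows, a tool brought into model theory by Newelski \cite{New}. They require neither indiscernible trees nor the Erd\H{o}s--Rado Theorem.

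\section{The case of models}\label{sec:models}

Tuples and subsets of $\M$ are always small, and a \emph{model} is a small elementary substructure of $\M$. We do not distinguish a model from a tuple enumerating it. We will use two standard facts, valid in both logics. Every type over a model $M$ has a global $M$-invariant extension, for instance a coheir. Also, every $A$-indiscernible sequence is indiscernible over some model containing $A$.

For tuples $a$ and $b$, let $\Gamma(a,b)$ be the bipartite graph whose two sides are the realizations of $\tp(a)$ and of $\tp(b)$, and in which $a'$ is joined to $b'$ when $a'b'\equiv ab$. Paths in this graph correspond to words in the two stabilizers.

\begin{lemma}\label{lem:words}
For $\sigma\in\Aut(\M)$, the distance from $b$ to $\sigma b$ in $\Gamma(a,b)$ is at most $2n$ if and only if $\sigma\in(G_bG_a)^nG_b$.
\end{lemma}
\begin{proof}
By homogeneity, the neighbors of a vertex $gb$ form the set $gG_ba$, and the neighbors of a vertex $ga$ form the set $gG_ab$. So the walks of length $2n$ from $b$ end precisely at the points of $(G_bG_a)^nb$.
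\end{proof}

When the base is a model, a familiar coheir argument gives paths of length $2$.

\begin{proposition}\label{prop:model}
For any model $M$ and tuples $a,b$, there is $a'\equiv_M a$ such that $G_M\seq G_bG_{a'}G_b$.
\end{proposition}
\begin{proof}
Let $p$ be a global $M$-invariant extension of $\tp(a/M)$, and let $a'\models p|Mb$. Given $\sigma\in G_M$, let $a_0\models p|Mb\sigma(b)$. Then $a_0\sigma(b)\equiv a_0b\equiv a'b$, so Lemma \ref{lem:words} applies.
\end{proof}

Over other bases, longer paths cannot be avoided.

\begin{example}\label{ex:circle}
Let $T$ be the theory of dense circular orders, let $b$ be a pair of distinct points, and let $a$ be any nonempty tuple. One of the two closed arcs with endpoints $b$, say $J$, contains a coordinate $x$ of $a$. Since $G_b$ preserves $J$, for $\beta,\beta'\in G_b$ and $\alpha\in G_a$ we have $\beta x\in J\cap\beta\alpha\beta'J$. Now take a nondegenerate closed arc $J'$ disjoint from $J$, and a model $M$ lying in an arc disjoint from both. Then $J$ and $J'$ lie in one cut of $M$, so by quantifier elimination some $\sigma\in G_M$ maps $J$ onto $J'$. Thus $G_M\not\seq G_bG_aG_b$, no matter how $a$ is chosen.
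\end{example}

\section{The sharp form of P. M. Neumann's Lemma}\label{sec:PMN}

We start with a lemma on groups. Protasov and Banakh showed that any finite partition of a group $G$ has a cell $S$ such that finitely many translates of $SS^{-1}$ cover $G$ (see \cite[Section 2]{BPS}). We need a two-sided version. It can be derived from Anthony's work \cite{Ant} on the two semigroup structures of $\beta G$, but a direct proof is short.

\begin{lemma}\label{lem:ultra}
Every group $G$ carries an ultrafilter $\cU$ such that, for each $S\in\cU$, there is a finite $F\seq G$ with $G=FSS^{-1}=FS^{-1}S$.
\end{lemma}
\begin{proof}
Let $\beta G$ be the compact space of ultrafilters on $G$, and let $[S]$ be the clopen set determined by $S\seq G$. Left and right translations give commuting actions of $G$ on $\beta G$ by homeomorphisms. Let $W$ be minimal among the nonempty closed sets invariant under both actions. Fix any $\cU\in W$, and let $S\in\cU$.

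Choose $Y\seq W$ minimal among the nonempty closed left-invariant sets. Each $Yg$ is minimal in the same sense. The set $\bigcup_{g\in G}Yg$ is invariant on both sides, so it is dense in $W$. After replacing $Y$ by some $Yg$, we may therefore assume that $Y$ meets $[S]$. By minimality the left translates of $[S]$ cover $Y$, so $Y\seq\bigcup_{f\in F_1}[fS]$ for some finite $F_1$. For any $g\in G$ the set $[gS]$ meets $Y$, and hence $gS\cap fS\neq\varnothing$ for some $f\in F_1$. So $G=F_1SS^{-1}$.

Exchanging left and right, we get a finite $F_2$ with $G=S^{-1}SF_2$. Taking inverses gives $G=F_2^{-1}S^{-1}S$. Let $F=F_1\cup F_2^{-1}$.
\end{proof}

A subset of a metric space $X$ is \emph{$\e$-bounded} if it is covered by finitely many open balls of $X$ of radius $\e$. In \cite[Lemma 3.1]{CH}, the next result is proved with $\frac13$ in place of $\frac12$, and with the hypothesis imposed on the orbit of $p$.

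\begin{theorem}\label{thm:PMN}
Let a group $G$ act by isometries on a metric space $X$, and let $P,Q\seq X$ be finite. For $p\in P$ and $q\in Q$, let $\e_{pq}>0$ be such that at least one of $Gp$ and $Gq$ is not $\e_{pq}$-bounded. Then some $g\in G$ satisfies
\[
d(gp,q)\geq\tfrac12\e_{pq}\quad\text{for all $p\in P$ and $q\in Q$.}
\]
In fact, the set of such $g$ belongs to any ultrafilter $\cU$ as in Lemma \ref{lem:ultra}.
\end{theorem}
\begin{proof}
Otherwise there are $p\in P$ and $q\in Q$ such that, with $\e=\e_{pq}$, the set $S=\{g:d(gp,q)<\frac12\e\}$ is in $\cU$. For $s,t\in S$, the triangle inequality gives
\[
d(s^{-1}tp,p)=d(tp,sp)<\e\quad\text{and}\quad d(st^{-1}q,q)=d(t^{-1}q,s^{-1}q)<\e.
\]
Let $F$ be as in Lemma \ref{lem:ultra}. Then the $\e$-balls centered in $Fp$ cover $Gp$, and those centered in $Fq$ cover $Gq$. This contradicts the choice of $\e_{pq}$.
\end{proof}

No larger constant works, even under the hypothesis of \cite{CH}.

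\begin{example}\label{ex:half}
Let $X=\mathbb Q\times\{0,1,2\}$, with $G=\Aut(\mathbb Q,<)$ acting on the first coordinate. Put
\[
d((s,0),(t,1))=\tfrac12\text{ if }s<t,\qquad d((s,0),(t,2))=\tfrac12\text{ if }s\geq t,
\]
and let all other pairs of distinct points have distance $1$. This is an invariant metric. An open ball of radius $1$ meets the orbit $\mathbb Q\times\{1\}$ in a set that is bounded below, and meets the orbit $\mathbb Q\times\{2\}$ in a set that is bounded above. So neither orbit is $1$-bounded. But if $P=\{(0,1),(0,2)\}$, then every $g\in G$ sends a point of $P$ to distance $\frac12$ from $(0,0)$.
\end{example}

\section{Applications to full existence}\label{sec:FE}

\subsection{Review on ultraimaginaries}

An \textbf{ultraimaginary} is the class $e=c_E$ of a tuple $c$ under an $\Aut(\M)$-invariant equivalence relation $E$. It is a \textbf{hyperimaginary} when $E$ is type-definable over $\varnothing$. By concatenating representatives, we may view a small set of either kind as a single one. We write $G_e$ for the stabilizer of $e$, and $\bddu(e)$ for the class of ultraimaginaries whose $G_e$-orbit is bounded.

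Say that a model $M$ \textbf{defines} $e$ if $G_M\leq G_e$. This holds, for example, if $M$ contains a representative of $e$. The group of Lascar strong automorphisms over $e$ is
\[
L_e=\langle G_M: M\text{ is a model defining }e\rangle.
\]
If $M$ defines $e$, then $L_{eM}=L_M=G_M$. We quote the following from \cite[Section 1]{Han}.

\begin{fact}\label{fact:galois}$~$
\begin{enumerate}[$(a)$]
\item Every subgroup of $\Aut(\M)$ that contains $G_M$ for some model $M$ is of the form $G_e$ for some ultraimaginary $e$.
\item For ultraimaginaries $e$ and $f$, we have $f\in\bddu(e)$ if and only if $L_e\leq G_f$.
\end{enumerate}
\end{fact}

It follows that $\bddu(e)\seq\bddu(f)$ if and only if $L_f\leq L_e$. It also follows that, for any nonempty family $(e_i)_{i\in I}$,
\begin{equation}\label{eq:meet}
\textstyle\bddu(e)=\bigcap_{i\in I}\bddu(e_i)\quad\Leftrightarrow\quad L_e=\langle L_{e_i}:i\in I\rangle.
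\end{equation}
A special case is the description of $\indbu$ due to Wagner \cite{Wag} and Hanson \cite{Han}:
\begin{equation}\label{eq:bu}
\textstyle a\indbu_e b\quad\Leftrightarrow\quad L_e=\langle L_{ea},L_{eb}\rangle.
\end{equation}

\subsection{Optimal bounds over hyperimaginaries}

The next lemma turns a finite covering property into short paths. Given an open set $U$ in the type space $S_{xy}(T)$, call two $y$-tuples $b_0$ and $b_1$ \textbf{$U$-linked} if there is a tuple $a_0$ such that $\tp(a_0,b_0)$ and $\tp(a_0,b_1)$ both lie in $U$. Whether this holds depends only on $\tp(b_0,b_1)$.

\begin{lemma}\label{lem:four}
Fix tuples $a,b$ and a model $M$. Suppose that, for each open $U\ni\tp(a,b)$, there is a finite set $D$ of tuples such that every $b'\equiv_M b$ is $U$-linked to a member of $D$. Then $G_M\seq G_bG_aG_bG_aG_b$.
\end{lemma}
\begin{proof}
Fix $\sigma\in G_M$, and consider $U$ and $D$ as in the statement. Every conjugate of $D$ over $M$ has the same property as $D$. So we may assume that the type of $D$ over $Mb\sigma(b)$ extends to a global $M$-invariant type. Then $b\equiv_D\sigma b$. Consequently, some $b^*\in D$ is $U$-linked to both $b$ and $\sigma b$. This shows that the closed condition
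\[
\tp(x_0,b),\ \tp(x_0,y),\ \tp(x_1,y),\ \tp(x_1,\sigma b)\in\overline U
\]
on $(x_0,y,x_1)$ is consistent. As $U$ varies, the sets $\overline U$ form a downward directed family with intersection $\{\tp(a,b)\}$. By saturation, one triple satisfies all of these conditions. It gives a walk of length $4$ from $b$ to $\sigma b$ in $\Gamma(a,b)$. Now apply Lemma \ref{lem:words}.
\end{proof}

Recall that $\rho_C(x)$ is the infimum of the $\e>0$ such that $G_Cx$ is $\e$-bounded in the sort of $x$. If $T$ is discrete, we use the discrete metric.

\begin{theorem}\label{thm:sharp}
Let $C$ be a small set of hyperimaginaries and let $A,B\subset\M$. There is $A'\equiv_C A$ with both of the following properties.
\begin{enumerate}[$(a)$]
\item For all $x\in A'$ and $y\in B$ of the same sort,
\[
d(x,y)\geq\tfrac12\max\{\rho_C(x),\rho_C(y)\}.
\]
\item For every model $M$ defining $C$,
\[
G_M\seq G_BG_{A'}G_BG_{A'}G_B\quad\text{and}\quad G_M\seq G_{A'}G_BG_{A'}G_BG_{A'}.
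\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $a$ and $b$ enumerate $A$ and $B$. Put $G=G_C$, and let $\cU$ be an ultrafilter on $G$ as in Lemma \ref{lem:ultra}. Since $C$ is hyperimaginary, the orbit $Ga$ is type-definable over $a$ and representatives for $C$. Hence $\{\tp(ga,b):g\in G\}$ is closed, and there is $a'\in Ga$ with
\[
\tp(a',b)=\lim_{g\to\cU}\tp(ga,b).
\]
Let $A'$ be the set enumerated by $a'$.

For $(a)$, take coordinates $a_i$ and $b_j$ of the same sort, and note that $\rho_C(a'_i)=\rho_C(a_i)$. Suppose $0<\e<\max\{\rho_C(a_i),\rho_C(b_j)\}$. By Theorem \ref{thm:PMN}, the set $\{g:d(ga_i,b_j)\geq\frac12\e\}$ is in $\cU$. So $d(a'_i,b_j)\geq\frac12\e$.

For $(b)$, let $U\ni\tp(a',b)$ be open. Then $S=\{g\in G:\tp(ga,b)\in U\}$ is in $\cU$, so $G=FSS^{-1}=FS^{-1}S$ for a finite $F\seq G$. Given $g\in G$, write $g=fst^{-1}$ with $f\in F$ and $s,t\in S$. Then
\[
(fsa,fb)\equiv(sa,b)\quad\text{and}\quad(fsa,gb)\equiv(ta,b),
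\]
so $gb$ is $U$-linked to $fb$. Since $G_M\leq G$, Lemma \ref{lem:four} applies to $a',b$ with $D=Fb$, and gives the first inclusion. If instead we write $g=fs^{-1}t$, then
\[
(fa,fs^{-1}b)\equiv(sa,b)\quad\text{and}\quad(ga,fs^{-1}b)\equiv(ta,b).
\]
As $G_Ma'\seq Ga$, the lemma also applies with the two sides exchanged and $D=Fa$. This gives the second inclusion.
\end{proof}

Let us see how the earlier theorems follow. For real $C$, we have $\rho_C(x)=0$ exactly when $x\in\acl(C)$ (see \cite[Fact 4.1]{CH}). So part $(a)$, applied to $\acl(AC)$ and $\acl(BC)$, gives full existence for $\inda$. Next, given ultraimaginaries $a$ and $b$, let $A=B$ be a model defining $Cab$, and write $A'=gA$ with $g\in G_C$. Part $(b)$ gives
\[
L_C\leq\langle G_{A'},G_B\rangle\leq\langle L_{Cg(a)},L_{Cb}\rangle.
\]
So $ga\indbu_C b$ by \eqref{eq:bu}, which is Hanson's theorem.

\begin{remark}
Both bounds are optimal, already for $C=\varnothing$. For $(a)$, expand the space in Example \ref{ex:half} by $\{0,1\}$-valued predicates for the three orbits and for the order on first coordinates. The monster model is obtained by the same construction from a saturated dense linear order. Both points of $B=\{(0,1),(0,2)\}$ have $\rho_\varnothing=1$, and every conjugate of $(0,0)$ is at distance $\frac12$ from one of them.

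Part $(b)$ says that tuples $b$ and $\sigma b$, with $\sigma\in G_M$, are at distance at most $4$ in $\Gamma(a',b)$. Such distances are even, and Example \ref{ex:circle} rules out the bound $2$. In terms of words, this leaves only the unsymmetric product $G_BG_{A'}G_BG_{A'}$. We do not know whether it can always be made to contain every $G_M$.
\end{remark}

\subsection{Full existence over ultraimaginaries}

We now turn to Question \ref{q:range}. Some condition on the base is needed in every nontrivial theory, even if we only ask to separate real elements.

\begin{proposition}\label{prop:fail}
Suppose some sort of $\M$ is not compact. Then there are an ultraimaginary $e$ and a countable tuple $c$ such that every $c'\equiv_e c$ shares with $c$ a coordinate outside $\bddu(e)$. In particular, $\indbu$ does not have full existence over $e$.
\end{proposition}
\begin{proof}
Let $c=(c_n)_{n<\omega}$ be a nonconstant indiscernible sequence, and let $e$ be its class modulo eventual equality. If $c'\equiv_e c$, then $c'_n=c_n$ for all large $n$. Every automorphism fixing $c_{>n}$ fixes $e$. By extending the sequence to the left, we see that $c_n$ has unboundedly many conjugates over $c_{>n}$. So $c_n\notin\bddu(e)$.
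\end{proof}

The tails of $c$ in this proof have strictly decreasing bounded closures. We will show that descending chains are the only obstruction to full existence.

Call a subgroup $H\leq\Aut(\M)$ \textbf{separating} if it contains $G_M$ for some model $M$ and, for all tuples $a$ and $b$, there is $h\in H$ with $H\leq\langle G_{ha},G_b\rangle$. If $H$ is separating and $m$ is a model with $G_m\leq H$, then taking $a=b=m$ gives
\begin{equation}\label{eq:two}
H=\langle G_{hm},G_m\rangle=\langle G_m,h\rangle\quad\text{for some }h\in H.
\end{equation}

\begin{lemma}\label{lem:join}
For any models $M_1,\dots,M_n$, the group $\langle G_{M_1},\dots,G_{M_n}\rangle$ is separating.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:model}, $G_M$ is separating for every model $M$. So it is enough to show that if $H$ and $K$ are separating, then so is $\langle H,K\rangle$.

Given $a$ and $b$, take a model $m$ containing them with $G_m\leq H\cap K$. By \eqref{eq:two}, there are $h\in H$ and $k\in K$ such that $H=\langle G_{hm},G_m\rangle$ and $K=\langle G_{km},G_m\rangle$. Since $G_m$ is separating, there is $\tau\in G_m$ such that the group
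\[
J=\langle G_{\tau hm},G_{km}\rangle
\]
contains $G_m$. Then $\tau\in J$, so $J$ also contains $\tau^{-1}G_{\tau hm}\tau=G_{hm}$. Hence $J=\langle H,K\rangle$. Put $g=k^{-1}\tau h\in J$. Conjugating by $k^{-1}\in J$, we obtain
\[
J=\langle G_{gm},G_m\rangle\leq\langle G_{ga},G_b\rangle.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:range}
For an ultraimaginary $e$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item (Full existence) For all ultraimaginaries $a,b$, there is $a'\equiv_e a$ with $a'\indbu_e b$.
\item (Extension) For all ultraimaginaries $a,b,f$ with $a\indbu_e b$, there is $a'\equiv_{eb}a$ with $a'\indbu_e bf$.
\item There are models $M_1,\dots,M_n$ with $\bddu(e)=\bddu(M_1)\cap\dots\cap\bddu(M_n)$.
\item Whenever $\bddu(e)$ is the intersection of a descending chain $(\bddu(e_\alpha))_{\alpha<\delta}$, it is a member of the chain.
\end{enumerate}
When these hold, one can take $n=2$ in $(iii)$, and one can take $a'\in L_ea$ in $(i)$.
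\end{theorem}
\begin{proof}
By \eqref{eq:meet}, condition $(iii)$ says that $L_e=\langle G_{M_1},\dots,G_{M_n}\rangle$. By Lemma \ref{lem:join}, it implies that $L_e$ is separating.

$(i)\Rightarrow(iii)$. Take a model $m$ defining $e$, and $m'\equiv_e m$ with $m'\indbu_e m$. Then $m'$ also defines $e$, so $\bddu(e)=\bddu(m')\cap\bddu(m)$.

$(iii)\Rightarrow(ii)$. Assume $a\indbu_e b$, and let $m$ be a model defining $eabf$. By \eqref{eq:two}, $L_e=\langle G_m,h\rangle$ for some $h$. By \eqref{eq:bu}, $h$ is a finite product of elements of $L_{ea}$ and of groups $G_{N_1},\dots,G_{N_l}$, where each $N_j$ is a model defining $eb$. Put
\[
K=\langle G_m,G_{N_1},\dots,G_{N_l}\rangle\leq L_{eb},
\]
so that $L_e=\langle L_{ea},K\rangle$. By Lemma \ref{lem:join} and \eqref{eq:two}, $K=\langle G_{km},G_m\rangle$ for some $k\in K$. The model $m$ defines $ea$, and the model $km$ defines $ebk(f)$. Therefore $L_e=\langle L_{ea},L_{ebk(f)}\rangle$, that is, $a\indbu_e bk(f)$. As $k$ fixes $eb$, we may take $a'=k^{-1}a$.

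$(ii)\Rightarrow(i)$. Apply $(ii)$ to the trivial independence $a\indbu_e e$. In this case the preceding argument produces $a'\in L_ea$.

$(iii)\Rightarrow(iv)$. The groups $L_{e_\alpha}$ form an ascending chain, whose union is $L_e$ by \eqref{eq:meet}. Let $m$ be a model defining $e_0$. By \eqref{eq:two}, $L_e=\langle G_m,h\rangle$ for some $h$. If $\alpha$ is such that $h\in L_{e_\alpha}$, then $L_{e_\alpha}=L_e$.

$(iv)\Rightarrow(iii)$. Write $L_e=\langle G_{M_\alpha}:\alpha<\kappa\rangle$ for models $M_\alpha$, with the cardinal $\kappa$ as small as possible, and suppose $\kappa$ is infinite. Then the groups $H_\alpha=\langle G_{M_\beta}:\beta\leq\alpha\rangle$, for $\alpha<\kappa$, form an ascending chain of proper subgroups with union $L_e$. By Fact \ref{fact:galois}$(a)$, there are $e_\alpha$ with $G_{e_\alpha}=H_\alpha$. Since $H_\alpha$ is generated by stabilizers of models, $L_{e_\alpha}=H_\alpha$. By \eqref{eq:meet}, the chain $(\bddu(e_\alpha))_{\alpha<\kappa}$ violates $(iv)$.
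\end{proof}

\subsection{Uniform bounds over ultraimaginaries}

It remains to determine how far the bound on path length extends. The relevant flow is no longer compact, but the condition in $(iii)$ below provides a compact set meeting every orbit, and this is enough to obtain a minimal subflow. The setting is close in spirit to Hrushovski's work on local structures and approximate subgroups \cite{Hru}.

\begin{theorem}\label{thm:uniform}
For an ultraimaginary $e=c_E$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item For all $A,B\subset\M$, there is $A'\equiv_e A$ such that $G_M\seq G_BG_{A'}G_BG_{A'}G_B$ for every model $M$ defining $e$.
\item There are $n<\omega$ and models $A,B$ defining $e$ such that $G_M\seq(G_AG_B)^n$ for every model $M$ defining $e$.
\item There is a relation $R\seq E$, type-definable over $\varnothing$, such that $R(c_0,c_1)$ holds for every indiscernible sequence $(c_i)_{i<\omega}$ of pairwise $E$-equivalent realizations of $\tp(c)$.
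\end{enumerate}
These conditions imply full existence for $\indbu$ over $e$.
\end{theorem}
\begin{proof}
Condition $(ii)$ gives $L_e=\langle G_A,G_B\rangle$, so the last sentence follows from Theorem \ref{thm:range}.

$(i)\Rightarrow(ii)$. Apply $(i)$ with $A=B$ a model defining $e$, and use the models $A'$ and $B$ with $n=3$.

$(ii)\Rightarrow(iii)$. If a set $V$ of tuples is type-definable over a small set, then so is $G_AV=\{v':v'\equiv_A v\text{ for some }v\in V\}$, and likewise $G_BV$. Hence $V=(G_AG_B)^nc$ is type-definable over a small set, and $\{\tp(c,v):v\in V\}$ is closed. Let $R$ be the relation defined by this closed set. Since $G_A,G_B\leq G_e$, we have $R\seq E$.

Let $(c_i)_{i<\omega}$ be as in $(iii)$. By invariance we may assume $c_0=c$. Extend the sequence indiscernibly by a term $c_\omega$, which also represents $e$. Then $(c_i)_{i<\omega}$ is indiscernible over some model $M$ containing $c_\omega$. This model defines $e$, so $c_1\in G_Mc\seq V$, and $R(c_0,c_1)$ holds.

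$(iii)\Rightarrow(i)$. Put $G=G_e$, and let $m$ be a model containing $A$, $B$ and $c$. Let $x$ be a tuple of variables for $m$, and let $x^0$ be the subtuple corresponding to $c$. Define
\[
X=\{q\in S_x(\M):\text{the realizations of $q|m$ lie in }Gm\},
\]
with the subspace topology. It contains $\tp(m/\M)$. If $N$ is any model defining $e$, then the realizations of $q|N$ lie in a single $G$-orbit. By realizing $q|Nm$, we see that $q|m$ may be replaced by $q|N$ in the definition of $X$. In particular, $X$ is $G$-invariant.

Let $R'(u,v)$ be the type-definable relation $\exists w\,(R(u,w)\wedge R(v,w))$, and let $K$ be the compact set of global types extending $\tp(m)\cup R'(x^0,c)$. Since $R'\seq E$, we have $K\seq X$.

We claim that every $G$-orbit in $X$ meets $K$. Given $q\in X$, let $m'\models q|m$ and $m''\models q|mm'$, and let $c'$ and $c''$ be their subtuples corresponding to $c$. Then $m'=gm$ for some $g\in G$, and $c'\equiv_m c''$. Let $(w_i)_{i<\omega}$ be a Morley sequence over $mc'c''$ in a global $m$-invariant extension of $\tp(c'/m)$. The sequences $c',w_0,w_1,\dots$ and $c'',w_0,w_1,\dots$ are both indiscernible, and their terms lie in $G_mc'\seq Gc$. By $(iii)$, $R(c',w_0)$ and $R(c'',w_0)$ hold. So $q$ extends $R'(x^0,gc)$, and $g^{-1}q\in K$. This proves the claim.

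By the claim and compactness of $K$, any chain of nonempty, relatively closed, $G$-invariant subsets of $X$ has nonempty intersection. So there is a minimal such set $Y$. Fix $q\in Y$ and $a\models q|m$. Then $a=hm$ for some $h\in G$, and we put $A'=hA$. Let $M$ be a model defining $e$. Since $G_a\leq G_{A'}$ and $G_m\leq G_B$, it suffices to check the hypothesis of Lemma \ref{lem:four} for $a$, $m$ and $M$.

Let $U\ni\tp(a,m)$ be open. Let $O$ be the open set of global types $p$ such that $\tp(a^*,m)\in U$ for $a^*\models p|m$. As $q\in O$, minimality implies that the $G$-translates of $O$ cover $Y$. The global extensions of $q|M$ form a compact subset of $X$, so
\[
Z=\{p\in Y:p|M=q|M\}
\]
is compact. Hence $Z\seq\bigcup_{f\in F}fO$ for some finite $F\seq G$. Now let $\tau\in G_M$. Then $\tau q\in Z$, so $\tau q\in fO$ for some $f\in F$. Also $\tau q\in\tau O$. A realization of $\tau q$ restricted to $\tau(m)f(m)$ therefore shows that $\tau m$ is $U$-linked to $fm$. So $D=Fm$ is as required.
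\end{proof}

A hyperimaginary satisfies $(iii)$ with $R=E$. We end by showing that Theorem \ref{thm:uniform} covers more than hyperimaginaries, and that Theorem \ref{thm:range} covers more than Theorem \ref{thm:uniform}.

\begin{example}
Let $T$ be the theory of $(\mathbb R,<)$ with the functions $x\mapsto x\pm1$, which has quantifier elimination. Let $E$ be the relation of being at finite distance, and let $e=c_E$. If $(c_i)_{i<\omega}$ is indiscernible and $c_1>c_0+1$, then $c_n>c_0+n$, and so $c_1>c_0+n$, for all $n\geq1$. The decreasing case is similar. Thus $x-1\leq y\leq x+1$ witnesses Theorem \ref{thm:uniform}$(iii)$.

However, no set $C$ of hyperimaginaries has $\bddu(C)=\bddu(e)$. Indeed, any points $u<v<u+1$ of the class begin an indiscernible sequence in the class. As in the proof above, they have the same type over a model defining $e$. So $L_ec$ contains $c+n$ for all $n$. If $L_C=L_e$, then the type-definable set $G_Cc$ contains these points too. By compactness it meets unboundedly many $E$-classes, contradicting $e\in\bddu(C)$.
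\end{example}

\begin{example}
Let $T$ be the theory of acyclic graphs in which all degrees are infinite. It eliminates quantifiers once predicates for the finite distances are added. Let $e$ be the connected component of a vertex $v$. A model defines $e$ exactly when it meets this component, so $L_e$ is generated by the groups $L_u$ for $u$ in the component. The neighbors of $u$ are indiscernible over $u$, so $L_u$ permutes them transitively. By conjugation and induction on distance, $L_e=\langle L_v,L_w\rangle$ for any neighbor $w$ of $v$. By Theorem \ref{thm:sharp}, each of $L_v$ and $L_w$ is generated by the stabilizers of two models. So full existence holds over $e$ by Theorem \ref{thm:range}.

On the other hand, for each $n\geq1$ the component contains an indiscernible sequence of vertices at pairwise distance $2n$. By compactness, a type-definable relation holding on all of these sequences also holds for two vertices in different components. So Theorem \ref{thm:uniform}$(iii)$ fails, and there is no uniform bound over $e$.
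\end{example}

\end{document}
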